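\documentclass[12pt]{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\proof}{\textbf{Proof\ }}
\newcommand{\qed}{\mbox{$\Box$}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}

\title{\bf Instanton homology, satellites\\ and the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Kronheimer and Mrowka \cite{KM} defined a bigraded version $KHI(K)$ of Floer's
instanton knot homology \cite{Fl}, and conjectured that its graded Euler
characteristic is the Alexander polynomial. This was proved by Lim \cite{L} and
independently by Kronheimer and Mrowka \cite{KM2}. We give a simpler proof.

Both earlier proofs verify Conway's skein relation, and most of the work goes
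into finding its factor $t^{1/2}-t^{-1/2}$. Floer's excision theorem splits off
the instanton homology of a genus 2 surface times a circle, this group is taken
from a calculation of Braam and Donaldson \cite{BD}, and the mod 2 gradings are
then worked out. Li and Ye \cite{LY} later proved a multivariable
generalization, up to units, using sutured manifolds and bypass triangles.

We do not look for the factor. The surgery triangle shows that the Euler
characteristic is $\Lambda(\Delta_K)$ for some unknown additive map $\Lambda$.
A satellite construction shows that $\Lambda$ commutes with the substitutions
$t\mapsto t^n$, and this forces $\Lambda$ to be the identity. Excision, the
Braam--Donaldson calculation and the calculations of indices all drop out. Apart
from the triangle and functoriality, the only gauge theory we need is the bound
on eigenvalues that already enters the definition of the bigrading, and the
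simplicity of the top eigenvalue. Both come from work of Mu\~noz \cite{M}.

Applying the triangle to a crossing circle (Lemma~\ref{crossing}) is Floer's
idea \cite{Fl,BD}, and is also the starting point of \cite{L,KM2}. That formal
properties should determine the Euler characteristic is the theme of \cite{LY}.
Replacing a solid torus by a knot exterior is the 3-dimensional form of
Fintushel--Stern knot surgery \cite{FS}. The new step is
Proposition~\ref{subst}.

\paragraph{The knot invariant}
Write $E(L)$ for the exterior of an oriented link $L\subset S^3$, and $T^\circ$
for a torus with an open disk removed. For a knot $K$ put
$$
K^T=E(K)\cup (T^\circ\times S^1),
$$
with the circle fibers glued to meridians and $\partial T^\circ$ to the
longitude, and oriented as $E(K)$ is. A Seifert surface capped with $T^\circ$
is a closed surface $\widehat\Sigma$. Let $\omega_0$ be the line bundle dual to
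a non-separating curve in $T^\circ$. Then $KHI(K)$ is the $+2$-eigenspace of the
point class $\mu(x)$ in the instanton homology $I_*(K^T)_{\omega_0}$, with
complex coefficients. Here $\mu(x)^2=4$ \cite{KM,F}, so this is also the
generalized eigenspace.

\paragraph{The Euler characteristic}
Let $KHI(K,j)\subset KHI(K)$ be the generalized $2j$-eigenspace of
$\mu(\widehat\Sigma)$, and set
$$
P_K(t)=\sum_j \chi\bigl(KHI(K,j)\bigr)\,t^j .
$$
We use the canonical mod 2 grading in the convention of \cite{L}, recalled in
(\ref{nu}) below. The convention of \cite{KM2} gives the opposite sign.

\paragraph{Statement of results}
Let $\Delta_K(t)$ be the Alexander polynomial, normalized by
$\Delta_K(t^{-1})=\Delta_K(t)$ and $\Delta_K(1)=1$.

\begin{thrm}\label{main}
$P_K(t)=\Delta_K(t)$ for every knot $K\subset S^3$.
\end{thrm}

Lim's formula for 0-surgery comes out of the same argument.

\begin{cor}\label{zero}
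Define $Q_K(t)$ in the same way from 0-surgery on $K$, using the line bundle
dual to a meridian and the generalized $+2$-eigenspace of $\mu(x)$. Then
$$
Q_K(t)=\frac{\Delta_K(t)-1}{t-2+t^{-1}} .
$$
\end{cor}

\section{Preliminaries}

\paragraph{Results quoted}
Let $Y$ be a closed connected oriented 3-manifold. We identify a line bundle
$\omega\to Y$ with its Poincar\'e dual 1-cycle, and always assume that it is
\emph{admissible}, meaning odd on some class in $H_2(Y)$. We use the formal
properties of $I_*(Y)_\omega$ freely \cite{D}. The group depends only on
$\omega$ mod 2. The operators $\mu(x)$ and $\mu(\sigma)$, $\sigma\in H_2(Y)$,
commute and have even degree, and $\mu(\sigma)$ is linear in $\sigma$. Cobordism
maps compose, and they intertwine the operators of classes that are homologous
in the cobordism.

Let $I^+(Y)_\omega$ be the generalized $+2$-eigenspace of $\mu(x)$. We quote
three facts about instanton homology.

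\begin{itemize}
\item[(A)] \cite[Prop.~7.5]{KM} If $R\subset Y$ is a connected oriented surface
of genus $g\ge1$, the eigenvalues of $\mu(R)$ on $I^+(Y)_\omega$ are even
integers of absolute value at most $2g-2$.

\item[(B)] \cite[Prop.~7.4]{KM} If $\Sigma$ has genus $g\ge1$ and $f$ is the
circle fiber, the generalized $(2g-2)$-eigenspace of $\mu(\Sigma)$ on
$I^+(\Sigma\times S^1)_f$ has dimension 1.

\item[(C)] (Floer's triangle; \cite{BD}, \cite[Thm.~2.1]{S}) Let $Y'$ and $Y''$
be the surgeries on a framed knot in $Y$ with coefficients $0$ and $1$. Let
$\lambda$ be a 1-cycle in the knot exterior, and $\kappa\subset Y'$ the core of
the surgery. If the three bundles below are admissible, the 2-handle cobordisms
induce an exact sequence
$$
\cdots\to I_*(Y)_\lambda\to I_*(Y')_{\lambda+\kappa}\to I_*(Y'')_\lambda\to
I_*(Y)_\lambda\to\cdots
$$
\end{itemize}

For $\sigma\in H_2(Y)$ let $P(Y,\sigma)$ be the Laurent polynomial whose $t^j$
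coefficient is the Euler characteristic of the generalized $2j$-eigenspace of
$\mu(\sigma)$ on $I^+(Y)_\omega$. We omit $\omega$ from the notation, and also
$\sigma$ when it is understood. By (A) a torus acts nilpotently on $I^+$, so
\begin{equation}\label{tori}
P(Y,n\sigma+\tau)(t)=P(Y,\sigma)(t^n)
\quad\mbox{if $n\in\ZZ$ and $\tau$ is a sum of tori.}
\end{equation}

\paragraph{Mod 2 grading and surgery}
Let $\varrho$ be a generator of the Floer complex of $Y$, and extend it to a
connection in a bundle $E$ over a connected 4-manifold $X$ with $\partial X=Y$.
Its mod 2 grading \cite{F,D,L} is
\begin{equation}\label{nu}
\nu(\varrho)={\rm Ind}\,E+b_1(X)+b_2^+(X) \bmod 2,
\end{equation}
where ${\rm Ind}\,E$ is the index of the anti-self-duality operator on $X$ with
a cylindrical end. A cobordism map counts instantons of index zero. Its mod 2
degree is therefore the change in $b_1+b_2^+$ when the cobordism is attached to
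$X$.

Let $c\subset Y$ be a null-homologous knot with exterior $Z$, and let $Y_r$ be
$r$-surgery on $c$, measured from the Seifert framing. Since
$H_2(Z)\cong H_2(Y)$, a class $\sigma\in H_2(Y)$ determines a class in every
$Y_r$. Give $Y_r$ \emph{any} line bundle that agrees with $\omega$ on $Z$. All
such bundles are admissible.

\begin{lem}\label{surgery}
$P(Y_{-1/k})=P(Y)+kP(Y_0)$ for every $k\in\ZZ$.
\end{lem}

\proof The core of $Y_{-1/k}$ is null-homologous, with $-1$-surgery
$Y_{-1/(k+1)}$ and 0-surgery $Y_0$. So it is enough to treat $k=1$. Represent
the bundle on $Y_0$ by a cycle $\lambda\subset Z$. The cores of $Y$ and $Y_{-1}$
are null-homologous, so bundles on these two manifolds are determined by their
restrictions to $Z$. Thus (C), for $c$ with framing $-1$, is an exact sequence
$$
\cdots\to I_*(Y)\to I_*(Y_{-1})\to I_*(Y_0)\to I_*(Y)\to\cdots
$$
for the given bundles. The maps commute with $\mu(x)$ and $\mu(\sigma)$, because
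$x$ and $\sigma$ can be taken in $Z$.

The first two handles are attached along null-homologous knots, with framings
$-1$ and $0$. They change neither $b_1(X)$ nor $b_2^+(X)$, so these maps are
even. The third is attached along a knot of infinite order in $H_1(Y_0)$. If the
knot still has infinite order in $H_1(X)$, then $b_1$ drops by one and the
intersection form is unchanged. Otherwise $b_1$ is unchanged, and the new
homology class forms a hyperbolic pair with a surface in $Y_0$ dual to the knot,
so $b_2^+$ rises by one. Hence the third map is odd. Now take Euler
characteristics in each generalized eigenspace. \qed

\begin{lem}\label{bundle}
(i) Let $\ell\subset Y$ be a knot that meets some closed oriented surface
transversely in one point. Suppose that $\sigma\cdot\ell=0$, and that $\omega$
is odd on a class $\tau$ with $\tau\cdot\ell=0$. Then $P(Y,\sigma)$ is the same
for $\omega$ and $\omega+\ell$.

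(ii) If $Y$ contains a non-separating sphere, then $P(Y,\sigma)=0$.
\end{lem}

\proof (i) Let $Y'$ be an integer surgery on $\ell$. The meridian of $\ell$
bounds in the exterior, so the core of $Y'$ is null-homologous and $Y=Y'_0$. The
classes $\sigma$ and $\tau$ come from the exterior, where the two bundles agree.
By Lemma~\ref{surgery} both polynomials equal $P(Y'_{-1})-P(Y')$.

(ii) If $\omega$ is odd on the sphere $S$, there are no flat connections and
$I_*(Y)_\omega=0$. Otherwise choose $\ell$ meeting $S$ once, and a class $\tau$
on which $\omega$ is odd. Add multiples of $[S]$ to $\sigma$ and $\tau$ until
$\sigma\cdot\ell=\tau\cdot\ell=0$. This leaves $P$ unchanged by (\ref{tori}),
since $S$ is homologous to a torus. By (i) we may now replace $\omega$ by
$\omega+\ell$, which is odd on $S$. \qed

\paragraph{Products}
Let $\Sigma$ be a closed oriented surface of genus $g$.

\begin{lem}\label{product}
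The polynomial $B_g=P(\Sigma\times S^1,[\Sigma])$ does not depend on $\omega$.
We have $B_0=0$, $B_1=1$ and $B_2=t+b+t^{-1}$ for some integer $b$.
\end{lem}

\proof Lemma~\ref{bundle}(ii) gives $B_0=0$, so let $g\geq1$. The graphs of maps
$\Sigma\to S^1$ generate $H_2(\Sigma\times S^1)$, and they differ from
$[\Sigma]$ by sums of tori. By (\ref{tori}) we may change the trivialization so
that $\omega$ is odd on $[\Sigma]$. Then $\omega\equiv f+\eta \bmod 2$, where
$\eta$ is a sum of non-separating curves in $\Sigma$. Lemma~\ref{bundle}(i),
with $\tau=[\Sigma]$, removes these one at a time. So we may take $\omega=f$.

Reflecting both factors shows that $B_g(t^{-1})=B_g(t)$, and (A) shows that
$B_g$ has degree at most $g-1$. It remains to see that the line $U$ in (B) is
even. We use the pair of pants product on $I_*(\Sigma\times S^1)_f$, as in
\cite[Sect.~3]{M}. Let $u$ be the relative invariant of $\Sigma\times D^2$. It
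is even by (\ref{nu}), since $b_1=2g$ and $b_2^+=0$. Capping one leg of the
pants gives a cylinder, so $u\cdot v\neq0$ for $0\neq v\in U$. Also
$(\mu a)\cdot v=a\cdot(\mu v)$ for $\mu=\mu(x),\mu(\Sigma)$ and all $a$. It
follows that $a\cdot v=0$ if $a$ lies in a simultaneous generalized eigenspace
other than $U$. Thus $u$ has a non-zero component in $U$, and this component is
even. \qed

\paragraph{Closures of links}
A \emph{closure} of an oriented link $L\subset S^3$ is a closed manifold
$$
Y=E(L)\cup(F\times S^1),
$$
oriented as $E(L)$ is, with the following properties. The surface $F$ is
compact, connected and oriented. The fibers $f$ over $\partial F$ are glued to
oriented meridians. There is a class $\sigma\in H_2(Y)$ with $\sigma\cdot f=1$.
We allow any admissible bundle, and write $P(Y)=P(Y,\sigma)$ and $d=b_1(F)$.
Thus $K^T$ is a closure with $d=2$, and 0-surgery on $K$ is one with $d=0$.

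Suppose that $\sigma'\in H_2(Y)$ has $\sigma'\cdot f=n$. Then $\sigma'-n\sigma$
has zero intersection with every meridian, so it vanishes in
$H_2(Y,F\times S^1)\cong H^1(E(L))$. It therefore comes from
$H_2(F\times S^1)$, which is generated by tori. By (\ref{tori}),
\begin{equation}\label{class}
P(Y,\sigma')(t)=P(Y)(t^n).
\end{equation}
In particular $P(Y)$ does not depend on the choice of $\sigma$.

A closure of the unknot is a circle bundle over a closed surface of genus
$g=d/2$. The bundle is trivial because $\sigma\cdot f=1$, so $P(Y)=B_g$. A
closure of a split link has $P(Y)=0$ by Lemma~\ref{bundle}(ii): a splitting
sphere does not separate $Y$, because $F$ is connected.

\begin{lem}\label{crossing}
Let $c$ bound a disk $D\subset S^3$ that meets $L$ transversely in two points of
opposite sign, and let $Y$ be a closure of $L$. Then $c$ is null-homologous in
$Y$, and its Seifert framing is the one given by $D$. Moreover:

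(i) $Y_{-1/k}$ is a closure, with the same $F$, of the link obtained by $k$
right-handed full twists along $D$;

(ii) $Y_0$ is a closure of the link $L_0$ obtained by cutting the two strands at
$D$ and rejoining them on each side of $D$. Its surface is $F$ with one band
attached, so $d$ increases by one.
\end{lem}

\proof The twice punctured disk $D\cap E(L)$, together with an annulus
$({\rm arc})\times S^1\subset F\times S^1$, is a Seifert surface for $c$. Part
(i) is the usual description of $-1/k$-surgery on an unknot.

For (ii), 0-surgery turns $S^3$ into $S^1\times S^2$ and caps $D$ off to a
sphere. This sphere meets the link exterior in an annulus $C$ bounded by two
meridians. Cut $S^1\times S^2$ along the sphere, and fill in two balls, each
containing an unknotted arc. The result is $(S^3,L_0)$. The exterior of such an
arc in its ball is just a collar on $C$. So deleting a neighborhood $C\times I$
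from the surgered exterior leaves $E(L_0)$, with the two copies of $C$ as
meridional annuli in its boundary. Write $C\times I=({\rm square})\times S^1$.
As the two signs are opposite, these circles can be oriented to agree with the
meridians at both ends of $C$. Hence $(F\times S^1)\cup(C\times I)$ is an
oriented, and so trivial, circle bundle over $F$ with a band attached. The
condition $\sigma\cdot f=1$ persists in every surgery on $c$. \qed

\paragraph{Skein and satellite relations}
Put $z=t^{1/2}-t^{-1/2}$, so that $\ZZ[z^2]$ is the ring of symmetric Laurent
polynomials in $t$. The Conway polynomial $\nabla_L(z)$ equals $\Delta_K(t)$
when $L$ is a knot $K$, vanishes for split links, and satisfies
$$
\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}.
$$
For a link of $r$ components it lies in $z^{r-1}\ZZ[z^2]$, and for a Hopf link
it is $z$ times the linking number.

Let $\gamma$ be an unknot disjoint from $L$, with total linking number $n$.
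Replace a neighborhood of $\gamma$ by $E(K)$, gluing the longitude of $K$ to the
meridian of $\gamma$ and the meridian of $K$ to the 0-framed longitude of
$\gamma$. We get $S^3$ again, and $L$ becomes a satellite $L'$ with companion
$K$. The classical Seifert--Torres formula (\cite{T}; see \cite{C} for the
Conway normalization) is
\begin{equation}\label{satellite}
\nabla_{L'}(z)=\nabla_L(z)\,\Delta_K(t^n).
\end{equation}

\section{Proofs}

\paragraph{Theorem~\ref{main}}
Define an additive map $\Lambda\colon z^{-2}\ZZ[z^2]\to\ZZ[t,t^{-1}]$ by
$$
\Lambda(z^{2g-2})=B_g,\qquad g\ge0 .
$$

\begin{prop}\label{linear}
Every closure $Y$ of a link $L$ has
$P(Y)=\Lambda\bigl((-z)^{d-2}\nabla_L\bigr)$. In particular
$P_K=\Lambda(\Delta_K)$.
\end{prop}

\proof The right side is defined, because $d$ has the parity of $r-1$ when $L$
has $r$ components. We have already checked the formula for the unknot and for
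split links, and hence for all unlinks. We induct on the number of crossings in
a diagram of $L$, treating all closures at once.

At a crossing, choose a disk $D$ as in Lemma~\ref{crossing}, so that a
right-handed twist along $D$ changes $L_+$ into $L_-$, and $L_0$ is the oriented
smoothing. Lemmas~\ref{crossing} and \ref{surgery} give closures $Y_+$, $Y_-$,
$Y_0$ of these links, one of the first two being $Y$, with
$$
P(Y_-)=P(Y_+)+P(Y_0).
$$
This matches the skein relation
$$
(-z)^{d-2}\nabla_{L_-}=(-z)^{d-2}\nabla_{L_+}+(-z)^{d-1}\nabla_{L_0}.
$$
The formula holds for $Y_0$ by induction, so it holds for $Y_+$ if and only if
it holds for $Y_-$. Since crossing changes turn any diagram into a diagram of an
unlink, we are done. \qed

\begin{prop}\label{subst}
$\Lambda\bigl(\Delta_K(t^n)\bigr)=P_K(t^n)$ for every knot $K$ and every
$n\geq0$.
\end{prop}

\proof Let $L=L_1\cup L_2$ be the oriented boundary of an unknotted, untwisted
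annulus $A\subset S^3$. Let $c$ be a small circle around $A$, bounding a disk
that meets each $L_i$ once. Let $M$ be the closure of $L$ in which $F$ is an
annulus glued along $\partial A$. Take $\sigma=[A\cup F]$ and $\omega=f$.

Let $T_1\subset E(L)$ be a torus parallel to the boundary component at $L_1$.
On it lie the meridian $m$ and the curve $h=A\cap T_1$, oriented like $L_1$. Let
$\gamma\subset T_1$ be a simple closed curve in the class $h+nm$, so that
$\sigma\cdot\gamma=n$.

Form $M(r,e)$ from $M$ by two disjoint operations. Perform $r$-surgery on $c$.
Replace a neighborhood of $\gamma$ by $E(K)$, gluing the longitude of $K$ to the
meridian of $\gamma$, and the meridian of $K$ to the pushoff of $\gamma$ with
framing $e$ relative to $T_1$. A surface that crosses $\gamma$ survives the
replacement, with Seifert surfaces of $K$ in place of meridian disks. So
$\sigma$ carries over, with $\sigma\cdot f=1$, and $c$ stays null-homologous
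with the same Seifert framing. Put
$$
G(e)=P\bigl(M(0,e),\sigma\bigr).
$$

\emph{Step 1: $G(0)=P_K(t^n)$.} Cutting $A$ at the disk bounded by $c$ turns $L$
into the unknot. By Lemma~\ref{crossing}(ii), 0-surgery on $c$ therefore turns
$M$ into a closure of the unknot with $d=2$, which is the 3-torus
$T^2\times S^1$. Here $T_1$ is isotopic to $\delta\times S^1$, where the core
$\delta$ of $F$ is non-separating in $T^2$. So we may take $T_1$ to be a linear
torus and $\gamma$ a linear circle in it. Choose a new product structure on the
3-torus with $\gamma$ as a fiber. The framing from $T_1$ is then the product
framing, so $M(0,0)$ is a closure of $K$ with $d=2$. The class $\sigma$ has
intersection number $n$ with the new fiber. Now apply (\ref{class}) and
Proposition~\ref{linear}.

\emph{Step 2: $G$ is an affine function of $e$.} Changing $e$ alters the gluing
by Dehn twists along the longitude of $K$. Thus $M(0,e)$ is obtained from
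$M(0,0)$ by $\pm1/e$-surgery on a copy of this longitude in the interior of
$E(K)$, with a sign independent of $e$. That knot is null-homologous, and the
parallel torus gives its Seifert framing. Lemma~\ref{surgery} now gives the
claim.

\emph{Step 3: $G(-n-p)=\Lambda\bigl(\Delta_K(t^n)\bigr)$ for $p=\pm1$.} As $L$
is split, $M(\infty,e)$ contains a non-separating sphere. Lemmas~\ref{surgery}
and \ref{bundle}(ii) give
$$
P\bigl(M(-1/p,e)\bigr)=p\,G(e).
$$
The $-1/p$-surgery puts $p$ full twists into $A$, so $L$ becomes a Hopf link $H$
with $\nabla_H=-pz$. The curve $\gamma$ runs once along a component of $H$, so
it is unknotted. It links that component $n+p$ times and the other $-p$ times,
and its framing from $T_1$ is $n+p$. When $e=-n-p$ the replacement is therefore
made with the 0-framing, and $M(-1/p,e)$ is a closure, with $d=1$, of a
satellite $H'$ of $K$. By (\ref{satellite}),
$\nabla_{H'}=-pz\,\Delta_K(t^n)$. Proposition~\ref{linear} gives
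$p\,G(-n-p)=p\,\Lambda\bigl(\Delta_K(t^n)\bigr)$, as claimed.

An affine function that takes the same value at two points is constant. Hence
$P_K(t^n)=G(0)=\Lambda\bigl(\Delta_K(t^n)\bigr)$. \qed

To finish, let $K$ be the trefoil, so that $\Delta_K=1+z^2=t-1+t^{-1}$. By
Lemma~\ref{product}, $\Lambda(1)=1$ and $P_K=B_1+B_2=t+(b+1)+t^{-1}$. So
Proposition~\ref{subst} reads
$$
\Lambda(t^n+t^{-n})=t^n+t^{-n}+b+2,\qquad n\geq0 .
$$
The case $n=0$ gives $b=-2$. Thus $\Lambda$ fixes $1$ and every $t^n+t^{-n}$,
and so it is the identity on $\ZZ[z^2]$. By Proposition~\ref{linear},
$P_K=\Delta_K$ for every knot $K$. \qed

\paragraph{Corollary~\ref{zero}}
Proposition~\ref{linear} with $d=0$ gives $Q_K=\Lambda(z^{-2}\Delta_K)$. Now
$\Lambda(z^{-2})=B_0=0$, while $z^{-2}(\Delta_K-1)$ lies in $\ZZ[z^2]$ and is
fixed by $\Lambda$. Hence $Q_K=z^{-2}(\Delta_K-1)$. \qed

\end{document}
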